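\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
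\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\DR}{DR}

\title{Hodge theory of non-abelian covers of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A morphism from a smooth variety to a semiabelian variety determines an abelian cover, and Elduque and Herrad\'on Cueto put real mixed Hodge structures on finite dimensional quotients of its homology. We construct integral mixed Hodge structures for an arbitrary source and for a class of targets which also contains all smooth curves, all semiabelian schemes over them, and all smooth projective surfaces not of general type. The deck group can thus be a free group or a surface group. The new structures are characterized by two axioms. They recover those of Elduque and Herrad\'on Cueto, which are therefore always defined over $\Q$, as those authors expected. Some restriction on the target is necessary: the theorem fails, with a smooth curve as the source, for the complement of six lines in $\C^2$ and for all sufficiently small Zariski open subsets of any smooth variety of dimension at least two.
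\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs mixed Hodge structures (MHSs) on the homology of infinite covers of complex algebraic varieties whose deck groups can be far from abelian. The setting is as follows. Let $Y$ be a smooth connected variety and let $\wt Y\to Y$ be a connected Galois cover with group $\Gamma$, the main example being the universal cover. Fix a point of $\wt Y$, with image $y\in Y$. Let $X$ be any separated variety, possibly singular, reducible or disconnected. A morphism $f\colon X\to Y$ determines a $\Gamma$-cover $X^f$ by the cartesian square
\[
\begin{tikzcd}
X^f\arrow[r]\arrow[d,"\pi"']&\wt Y\arrow[d]\\
X\arrow[r,"f"]&Y.
\end{tikzcd}
\]
The $\Z[\Gamma]$-modules $H_j(X^f,\Z)$ are the \emph{Alexander modules} of $f$. Their rank over $\Z$ is usually infinite. Earlier work deals with this in three ways.

\begin{enumerate}
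\item \emph{Assume unipotence.} Hain \cite{Hain} constructed a MHS on the cohomology of the homotopy fiber of $f$ when $\pi_1(Y)$ acts unipotently on it. If $\wt Y$ is contractible, this fiber is $X^f$.
\item \emph{Pass to submodules.} For $Y=\C^*$, the torsion submodules were given MHSs in \cite{EGHMW}. For $Y=(\C^*)^n$, the maximal Artinian submodules of the cohomological Alexander modules were treated in \cite{EHMW} using mixed Hodge modules.
\item \emph{Pass to quotients.} For a finite index subgroup $H\le\Gamma$, write $\fm_H$ for the augmentation ideal of its group ring. Suppose that $X$ is smooth and connected and that $\wt Y$ is the universal cover of a semiabelian variety. The main theorem of Elduque and Herrad\'on Cueto \cite[\S1.1]{EH} gives a canonical real MHS on $H_j(X^f,\R)/\fm_H^mH_j(X^f,\R)$, defined over $\Q$ if $Y$ is an affine torus. By \cite{EH2}, it extends the theory of \cite{EGHMW}.
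\end{enumerate}

We follow the third approach, for the following class of covers.

\begin{definition}\label{def:nil}
The cover $\wt Y\to Y$ is \emph{nilfibered} if there are a finite index subgroup $\Gamma'\le\Gamma$ and a dominant morphism $p\colon Y'=\wt Y/\Gamma'\to B$, to a point or a smooth curve, such that:
\begin{itemize}
\item the general fiber $Y_b$ of $p$ is connected, and the image $N$ of $\pi_1(Y_b)$ in $\Gamma'$ is nilpotent;
\item $p$ induces an isomorphism $\Gamma'/N\cong\pi_1(B)$.
\end{itemize}
\end{definition}

\begin{example}
The universal cover of $Y$ is nilfibered if $\pi_1(Y)$ is virtually nilpotent, for instance if $Y$ is semiabelian. It is nilfibered if $Y$ is any smooth curve, or a semiabelian scheme over one (by \cite[Lemma 1.5]{Nori}). It is also nilfibered if $Y$ is a smooth projective surface not of general type. Indeed, by the classification of surfaces, either $\pi_1(Y)$ is virtually abelian, or a finite \'etale cover of $Y$ fibers over a curve with fibers of genus at most one and no multiple fibers. Lemma~\ref{lem:lcs} gives examples which are not universal covers.
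\end{example}

\subsection{Summary of the main results}

\begin{theorem}\label{thm:main}
Let $\wt Y$ be the universal cover of $Y$, and suppose that it is nilfibered. Let $f\colon X\to Y$ be a morphism from an arbitrary variety. For $j\ge0$, $m\ge1$ and $H\le\Gamma$ of finite index, put
\[
Q_j(f,H,m)=\frac{H_j(X^f,\Z)}{\fm_H^mH_j(X^f,\Z)}.
\]
\begin{enumerate}
\item $Q_j(f,H,m)$ is a finitely generated abelian group with a canonical graded-polarizable MHS. If $X$ is smooth, its weights are at most $-j$.
\item The map $\pi_*\colon Q_j(f,H,m)\to H_j(X,\Z)$ is a morphism to Deligne's MHS.
\item The action $(\Z[H]/\fm_H^m)\otimes Q_j(f,H,m)\to Q_j(f,H,m)$ is a morphism of MHSs, where the first factor has Hain's MHS.
\item Let $f_i\colon X_i\to Y_i$, $i=1,2$, be as above. Let $g\colon X_1\to X_2$ and $\rho\colon(Y_1,y_1)\to(Y_2,y_2)$ be morphisms with $f_2g=\rho f_1$. If $\rho_*(H_1)\subset H_2$ and $m_1\ge m_2$, the pointed lift of $\rho$ induces a morphism of MHSs
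\[
Q_j(f_1,H_1,m_1)\to Q_j(f_2,H_2,m_2).
\]
In particular, the projections obtained by enlarging $H$ or decreasing $m$ are morphisms of MHSs.
\end{enumerate}
\end{theorem}

These structures belong to a larger family, which has an axiomatic description. Let $\cV(Y,\Gamma)$ be the category of admissible variations of $\Q$-MHS on $Y$ whose monodromy factors through $\Gamma$. For $V\in\cV(Y,\Gamma)$, consider the coinvariants
\[
A_j(f,V)=\bigl(H_j(X^f,\Q)\otimes V\bigr)_\Gamma .
\]
The spaces $Q_j(f,H,m)\otimes\Q$ are of this form (Section~\ref{ss:trunc}). A \emph{Hodge theory for $(f,j)$} is a MHS on every $A_j(f,V)$ such that the following are morphisms of MHSs:
\begin{itemize}
\item the maps $A_j(f,V)\to A_j(f,V')$ induced by morphisms $V\to V'$;
\item the natural maps $A_j(f,V)\to H_j(X,f^*V)$.
\end{itemize}
The next theorem determines which nilfibered covers have a Hodge theory. The only obstruction is in degree one.

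\begin{theorem}[Existence and uniqueness]\label{thm:criterion}
For a nilfibered cover $\wt Y\to Y$, the following are equivalent.
\begin{itemize}
\item[(H)] For every $V\in\cV(Y,\Gamma)$, the subspace $H^1(\Gamma,V)\subset H^1(Y,V)$ is a sub-MHS.
\item[(E)] There is a Hodge theory for $(f,j)$, for every $f\colon X\to Y$ and every $j$.
\end{itemize}
When they hold, each of these Hodge theories is unique, and Theorem~\ref{thm:main} holds for $\wt Y$ (in part~(4), for those $\rho$ which lift to the covers).
\end{theorem}

Condition (H) is automatic for the universal cover. Next we compare with \cite{EH}.

\begin{theorem}[The semiabelian case]\label{thm:compare}
If $X$ is smooth and connected and $Y$ is semiabelian, the MHS on $Q_j(f,H,m)\otimes\R$ is the one constructed in \cite{EH}. The latter is therefore defined over $\Q$ for every semiabelian variety.
\end{theorem}

This confirms the expectation stated in \cite[\S1.2, \S10]{EH}. The proof also answers the two questions of \cite[\S1.3]{EH}: the thickened complexes used there for homology define the duals of the admissible variations of Hain and Zucker \cite{HZ}, and they compute the usual MHS on the cohomology of those variations.

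One would like to remove the hypothesis on $Y$ from Theorem~\ref{thm:main} altogether. This is impossible. Consider the line arrangement complement
\[
Y_0=\{(x_1,x_2)\in\C^2\mid x_1x_2(x_1-1)(x_2-1)(x_1-x_2)(x_1+x_2-1)\ne0\}.
\]

\begin{theorem}\label{thm:counter}
Let $\wt Y$ be the universal cover of $Y$, and suppose that there is a dominant morphism $Y\to Y_0$. Then there are a smooth affine curve $X$ and a morphism $f\colon X\to Y$ such that the image of $H_1(X^f,\R)\to H_1(X,\R)$ is not a sub-MHS. In particular, no real MHS on $Q_1(f,\Gamma,1)\otimes\R$ satisfies Theorem~\ref{thm:main}(2).
\end{theorem}

Two algebraically independent rational functions define a dominant rational map to $Y_0$. So Theorems~\ref{thm:main} and~\ref{thm:counter} decide the question locally in the Zariski topology.

\begin{corollary}
Let $Y$ be smooth and connected. If $\dim Y\le1$, the conclusion of Theorem~\ref{thm:main} holds for every dense open subset of $Y$. If $\dim Y\ge2$, it fails for every sufficiently small one.
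\end{corollary}

Removing the line $x_1=1/2$ from $Y_0$ leaves a bundle of affine curves over a curve. Hence ``nilpotent'' cannot be replaced by ``free'' in Definition~\ref{def:nil}. Nor can $B$ be allowed to be a product of two curves (Example~\ref{ex:product}). We do not classify all the individual targets for which the theorem holds. For instance, the product of two very general projective curves of large genus is left open.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects background and discusses condition (H). Sections~\ref{sec:inj} and~\ref{sec:ev} prove the main technical result, Theorem~\ref{thm:ev}. Theorems~\ref{thm:main} and~\ref{thm:criterion} are deduced in Section~\ref{sec:MHS}, and Theorem~\ref{thm:compare} is proved in Section~\ref{sec:compare}. Section~\ref{sec:counter} contains the counterexamples and is independent of the rest.

\subsection{Summary of the techniques and new insights}
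The construction of \cite{EH} rests on the flatness of the completion of $\R[\Gamma]$ at the augmentation ideal. Flatness extends to nilpotent groups through the Artin--Rees property (compare Brown and Dror \cite{BD}), but it fails for non-abelian free groups. We replace the completion by an injective object $E$ among ind-variations. In general $E$ is not an injective $\Q[\Gamma]$-module. The new point is that it behaves like one towards chain complexes that come from algebraic morphisms:
\[
H^j(X,f^*E)\cong\Hom_\Gamma\bigl(H_j(X^f,\Q),E\bigr).
\]
The left side has a Hodge theory, and the right side determines the spaces $A_j(f,V)$.

Killing cohomology classes by enlarging the coefficients is a familiar device. It appears in Beilinson's work \cite{BeiPerv}, in the notion of an algebraically good group \cite{KPT}, and for variations of MHS in \cite{Arapura,DE}. The proof of Theorem~\ref{thm:counter} uses a modular curve passing close to a node of the arrangement. As in combination theorems for discrete groups, we pass to a deep subgroup so that the translates of a certain hypersurface become disjoint.

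\section{Preliminaries}\label{sec:prelim}

\subsection{Alexander modules}
We identify $\Q[\Gamma]$-modules with local systems on $Y$ that are constant on $\wt Y$, and we omit $f^*$ from coefficients. Put $M_j=H_j(X^f,\Q)$. For any such module $V$, the complex $\Hom_\Gamma(C_\bullet(X^f),V)$ computes $H^*(X,V)$, so there is an evaluation map
\[
\ev_V\colon H^j(X,V)\to\Hom_\Gamma(M_j,V).
\]
For finite dimensional $V$, it is dual to $A_j(f,V^*)\to H_j(X,V^*)$. Since $X$ has finite homotopy type, $H^j(X,-)$ commutes with filtered colimits.

The following lemma is a case of the coherence theorems for amalgams \cite{Waldhausen,Aberg}. We include the argument.

\begin{lemma}\label{lem:fg}
If $\wt Y$ is nilfibered, then $H_j(X^f,\Z)$ is finitely generated over $\Z[\Gamma]$.
\end{lemma}

\begin{proof}
The chain complex of $X^f$ is homotopy equivalent to a complex of finitely generated free $\Z[\Gamma']$-modules. So it suffices to show that $\Z[\Gamma']$ is coherent, that is, that its finitely presented modules are of type $FP_\infty$. If $\pi_1(B)$ is abelian, then $\Gamma'$ is polycyclic and its group ring is Noetherian. Otherwise $\pi_1(B)$ is a free product of free groups of smaller rank, or an amalgam of two free groups over $\Z$. By induction, it is enough to treat $\Gamma'=\Gamma_1*_{\Gamma_0}\Gamma_2$ where $\Lambda_0$ is Noetherian and $\Lambda_1,\Lambda_2$ are coherent. Here $\Lambda_i=\Z[\Gamma_i]$, and we put $\Lambda=\Z[\Gamma']$.

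Let $P$ be a finitely presented $\Lambda$-module. After adding generators, each relation has all its coefficients in $\Lambda_1$ or all in $\Lambda_2$. Let $P_0\subset P$ be the $\Lambda_0$-span of the generators. For $i=1,2$, let $P_i$ be the quotient of $\Lambda_i\otimes_{\Lambda_0}P_0$ by the relations with coefficients in $\Lambda_i$. These three modules are finitely presented, and
\[
\Lambda\otimes_{\Lambda_0}P_0\to(\Lambda\otimes_{\Lambda_1}P_1)\oplus(\Lambda\otimes_{\Lambda_2}P_2)\to P\to0
\]
is exact. The first arrow is the boundary map of a coefficient system on the Bass--Serre tree. The maps $P_0\to P_i$ are injective because $P_0\to P$ is. So a nonzero $1$-chain has nonzero boundary at an extremal vertex of its support. The first arrow is therefore injective, and $P$ is of type $FP_\infty$.
\end{proof}

\subsection{Admissible variations}
A \emph{variation} is an admissible graded-polarizable variation of $\Q$-MHS, with quasi-unipotent monodromy at infinity. Variations on $Y$ form a rigid abelian tensor category $\cV(Y)$. They are stable under pullback and finite \'etale pushforward. We use the following facts.

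\begin{itemize}
\item[(V1)] Up to a shift, variations are the smooth mixed Hodge modules \cite[Theorem 3.27]{Saito}. By \cite[\S4]{Saito}, $H^j(X,V)$ therefore has a MHS. It is functorial in $X$ and $V$, and compatible with long exact sequences and with tensoring by a constant MHS. For $V=\Q$ it is Deligne's \cite{Saito2}. If $X$ is smooth and $V$ has weights $\ge w$, it has weights $\ge w+j$. The invariants $H^0(Y,V)$ form a constant subvariation of $V$.
\item[(V2)] For a morphism $g\colon X\to B$ to a smooth curve, $R^qg_*f^*V$ underlies a variation on a dense open subset of $B$ \cite[\S4]{Saito}.
\item[(V3)] The local system underlying a pure variation is semisimple, and its isotypic components are subvariations \cite[\S1]{Deligne}. A pure variation on a curve extends across a puncture where its local monodromy is trivial \cite[\S4]{Schmid}.
\end{itemize}

\begin{lemma}\label{lem:univ}
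Let $V\in\cV(Y)$ and let $C\subset H^1(Y,V)$ be a sub-MHS. There is an exact sequence of variations $0\to V\to V'\to C\to0$, with $C$ constant, whose connecting map $C\to H^1(Y,V)$ is the inclusion.
\end{lemma}

\begin{proof}
The inclusion is a Hodge class in $H^1(Y,C^*\otimes V)$. By adjunction, extensions of $C$ by $V$ in mixed Hodge modules are classified by morphisms $\Q\to R\Gamma(Y,C^*\otimes V)[1]$ in the derived category of graded-polarizable MHSs. These surject onto the Hodge classes in $H^1$, because $\Ext^2$ vanishes for such MHSs \cite{BeiAbs}. An extension of smooth modules is smooth.
\end{proof}

\subsection{The condition in degree one}
Let $K=\ker(\pi_1(Y,y)\to\Gamma)$.

\begin{lemma}\label{lem:H}
Condition \textup{(H)} is equivalent to each of the following.
\begin{itemize}
\item[(H$'$)] For every $V\in\cV(Y)$, the local system $V^K$ is a subvariation.
\item[(H$''$)] For every $V\in\cV(Y)$, the subspace $V_y^K\subset V_y$ is a sub-MHS.
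\end{itemize}
It passes from $(Y,\Gamma)$ to $(\wt Y/H,H)$ for every finite index subgroup $H\le\Gamma$.
\end{lemma}

\begin{proof}
We start with an observation. Let $0\to V\to V'\to C\to0$ be an extension of $\pi_1(Y)$-modules, where $V$ is a $\Gamma$-module and $C$ is trivial. Then $v'\in V'$ is fixed by $K$ exactly when the connecting map sends its class into $H^1(\Gamma,V)$. This is because $H^1(\Gamma,V)$ is the kernel of the restriction $H^1(Y,V)\to\Hom(K,V)$.

Clearly (H$'$) implies (H$''$). The observation, applied to Lemma~\ref{lem:univ} with $C=H^1(Y,V)$, shows that (H$''$) implies (H).

Assume (H). Let $V_1$ be the largest subvariation of $V$ contained in $V^K$, and suppose that $V_1\ne V^K$. Take a simple submodule of $V^K/V_1$. By (V3), its isotypic component in $\Gr^WV$ is a variation $P\in\cV(Y,\Gamma)$, and $C=\Hom_\Gamma(P,V^K/V_1)$ is nonzero. By the observation, $C$ is the preimage of $H^1(\Gamma,P^*\otimes V_1)$ under
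\[
H^0\bigl(Y,P^*\otimes (V/V_1)\bigr)\to H^1(Y,P^*\otimes V_1).
\]
So $C$ is a sub-MHS. The image of $P\otimes C\to V/V_1$ is then a nonzero subvariation inside $V^K/V_1$, a contradiction. This proves (H$'$).

Finally, let $q\colon\wt Y/H\to Y$ be the projection. A variation $V$ on $\wt Y/H$ is a direct summand of $q^*q_*V$, so (H$'$) for $q_*V$ gives (H$'$) for $V$.
\end{proof}

The next lemma shows that Theorem~\ref{thm:criterion} applies to varieties with arbitrarily complicated fundamental groups. It is not needed for the other results.

\begin{lemma}\label{lem:lcs}
Let $Y\to B$ be a dominant morphism to a point or a smooth curve, with connected general fiber $Y_b$, such that $\pi_1(Y_b)\to\pi_1(Y)\to\pi_1(B)\to1$ is exact. Let $K$ be the image of a term of the lower central series of $\pi_1(Y_b)$. Then the corresponding cover is nilfibered and satisfies \textup{(H)}.
\end{lemma}

\begin{proof}
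The cover is nilfibered by definition. We check (H$''$) at a point $y\in Y_b$, following the argument of \cite{Andre}. Let $\cG\subset GL(V_y)$ be the Zariski closure of the image of $\pi_1(Y_b)$. By Chevalley's theorem it is the stabilizer of a line $\Q v$ in a tensor construction on $V_y$. The character on this line has order at most two, since by (V3) a multiple of it is polarized. So $\cG$ is the stabilizer of $v\otimes v$, and hence it is the group fixing all invariant tensors. These form sub-MHSs by (V1). Therefore the Mumford--Tate group of $V_y$ normalizes $\cG$ and the terms of its lower central series, and so it preserves $V_y^K$.
\end{proof}

\subsection{Truncated local systems}\label{ss:trunc}
Hain and Zucker \cite{HZ} showed that the local system $\Q[\pi_1(Y,y)]/\fm^m$ underlies a variation. Its fiber at $y$ has Hain's MHS, for which the unit, the product and the antipode are morphisms.

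Assume (H), and apply this to $\wt Y/H$. Condition (H$'$) for the dual variation shows that $\Q[H]/\fm_H^m$ is a quotient variation. Let $T_{H,m}\in\cV(Y,\Gamma)$ be its pushforward to $Y$. Its fiber at $y$ is $\Q[\Gamma]/\Q[\Gamma]\fm_H^m$. This contains $\Q[H]/\fm_H^m$ as a sub-MHS, and $1$ is a Hodge class. The map $x\mapsto x\otimes1$ is an isomorphism
\begin{equation}\label{eq:QA}
Q_j(f,H,m)\otimes\Q\cong A_j(f,T_{H,m}).
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $T=T_{H,m}$ and $V\in\cV(Y,\Gamma)$. A $\Gamma$-linear map $T\to V$ sending $1$ to a Hodge class of $V_y$ is a morphism of variations. So is the right multiplication $T\otimes(\Q[H]/\fm_H^m)\to T$, where the second factor is constant.
\end{lemma}

\begin{proof}
Evaluation at $1$ is an injective morphism of MHSs $\Hom_\Gamma(T,V)=H^0(Y,T^*\otimes V)\to V_y$. By strictness, a linear map from a MHS to $\Hom_\Gamma(T,V)$ is a morphism as soon as its composition with this evaluation is. Both claims follow.
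\end{proof}

\section{Injective variations and curves}\label{sec:inj}

The objects of $\cV(Y,\Gamma)$ have finite length. Its category of ind-objects $\Ind\cV(Y,\Gamma)$ is a Grothendieck category, so it has enough injectives, and each of its objects is the filtered union of its finite dimensional subobjects. We call its injective objects \emph{injective variations}. For every ind-object $E$, the space $H^j(X,E)$ is an ind-MHS.

\begin{lemma}\label{lem:inj}
Assume \textup{(H)}, and let $E$ be an injective variation.
\begin{enumerate}
\item $V\otimes E$ is injective for every $V\in\cV(Y,\Gamma)$.
\item If $E'$ is an ind-object containing $\Q$, then $E$ is a direct summand of $E\otimes E'$.
\item $H^1(\Gamma,E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Hom(-,V\otimes E)=\Hom(-\otimes V^*,E)$ is exact, and the monomorphism $E\to E\otimes E'$ splits. This gives (1) and (2).

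Since $\Gamma$ is finitely generated, a class in $H^1(\Gamma,E)$ comes from a finite dimensional subobject $V\subset E$. Apply Lemma~\ref{lem:univ} with $C=H^1(\Gamma,V)$. The resulting $V'$ lies in $\cV(Y,\Gamma)$, and $H^1(\Gamma,V)\to H^1(\Gamma,V')$ is zero. The inclusion $V\subset E$ extends to $V'$, so the class vanishes.
\end{proof}

For the rest of this section, $B$ is a smooth connected curve with $\Pi=\pi_1(B)\neq1$, and $\wt B$ is its universal cover, which is contractible. Fix an injective object $E_B$ of $\Ind\cV(B)$ containing $\Q$. A $\Pi$-module is \emph{acyclic} if its higher cohomology vanishes.

We say that a local system on a smooth curve is \emph{of Hodge origin} if it is a union of finite dimensional subsystems, each of which is a subquotient of a variation over some dense open subset. This property passes to subquotients and filtered colimits. By (V3), a simple local system of Hodge origin is a direct summand of a pure variation on the whole curve.

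\begin{lemma}\label{lem:acyclic}
If $L$ is a local system of Hodge origin on $B$, then $L\otimes E_B$ is acyclic.
\end{lemma}

\begin{proof}
Using filtered colimits and long exact sequences, we reduce to simple $L$, and then to the case where $L$ is a variation. By Lemma~\ref{lem:inj}, it remains to prove that $H^2(\Pi,E)=0$ for every injective variation $E$ on $B$. We may assume that $B$ is compact. Then $H^2(\Pi,E)$ is the space of coinvariants $E_\Pi$.

The affine functions on $H_1(B,\Q)$, on which $\Pi$ acts by translations, form the variation $T_{\Pi,2}^*$. The union of its symmetric powers is an ind-object $\mathcal P\supset\Q$ consisting of all polynomial functions. Choose $\gamma\in\Pi$ with nonzero class in $H_1(B,\Q)$. For each $c\in\C^*$, the operator $c\gamma-1$ is surjective on $\mathcal P\otimes\C$: it is invertible if $c\ne1$, and it is a difference operator if $c=1$. Triangularizing $\gamma$ on the finite dimensional submodules of $E\otimes\C$, we see that $\gamma-1$ is surjective on $E\otimes\mathcal P$. So $(E\otimes\mathcal P)_\Pi=0$, and $E_\Pi=0$ by Lemma~\ref{lem:inj}(2).
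\end{proof}

\begin{proposition}\label{prop:sheaf}
Let $\cF$ be a sheaf of $\Q$-vector spaces on $B$ whose restriction to the complement $B^\circ$ of a finite set is a local system of Hodge origin. Put $\cG=\cF\otimes E_B$. Then the $\Pi$-modules $H^i(\wt B,\cG)$ are acyclic, and they vanish for $i\ge2$.
\end{proposition}

\begin{proof}
First, let $\Sigma$ be a connected noncompact Riemann surface, and consider a sheaf on $\Sigma$ which is a local system $L$ outside a closed discrete set. Let $\Sigma'$ be the complement of small open discs around that set. In degrees $i\ge2$, the cohomology of the sheaf is $H^i(\Sigma',\partial\Sigma';L)$. By duality this is the locally finite homology $H^{\mathrm{lf}}_{2-i}(\Sigma',L)$, which vanishes because $\Sigma'$ is connected and noncompact. This proves the vanishing statement.

Next we treat $i=0$. Let $\cF_0\subset\cF$ be the subsheaf of sections supported on $B\setminus B^\circ$, and let $\cF_1=\cF/\cF_0$. There is an exact sequence
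\[
0\to H^0(\wt B,\cF_0\otimes E_B)\to H^0(\wt B,\cG)\to H^0(\wt B,\cF_1\otimes E_B)\to0.
\]
The first term is coinduced from the trivial group, so it is acyclic. A section of $\cF_1$ on $\wt B$ is determined by its germ at one point above $B^\circ$. This has two consequences. The $\Pi$-module $L_1=H^0(\wt B,\cF_1)$ embeds in $\cF$ over $B^\circ$, so it is of Hodge origin. Also, $H^0(\wt B,-)$ commutes with direct sums of copies of $\cF_1$, so the third term is $L_1\otimes E_B$. It is acyclic by Lemma~\ref{lem:acyclic}.

The Cartan--Leray spectral sequence now gives $H^a(\Pi,H^1(\wt B,\cG))=H^{a+1}(B,\cG)$. We must show that this vanishes for $a\ge1$. For noncompact $B$ this follows from the first paragraph. For compact $B$, only $a=1$ matters. Let $L_2$ be the largest quotient of $\cF|_{B^\circ}$ which extends to a local system on $B$. Then
\[
H^2(B,\cG)=H^2_c(B^\circ,\cG)\cong H_0(B^\circ,\cG)=(L_2\otimes E_B)_\Pi\cong H^2(\Pi,L_2\otimes E_B),
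\]
and this is zero by Lemma~\ref{lem:acyclic}.
\end{proof}

\section{Injective variations and Alexander modules}\label{sec:ev}

\begin{theorem}\label{thm:ev}
Suppose that $\wt Y$ is nilfibered and satisfies \textup{(H)}. For every injective variation $E$, every $f\colon X\to Y$ and every $j$, the map
\[
\ev_E\colon H^j(X,E)\to\Hom_\Gamma(M_j,E)
\]
is bijective.
\end{theorem}

We first reduce to the case $\Gamma'=\Gamma$ of Definition~\ref{def:nil}. The pair $(Y',\Gamma')$ satisfies (H) by Lemma~\ref{lem:H}. Let $q\colon Y'\to Y$ be the projection, and embed $q^*E$ in an injective variation $E'$ for that pair. The monomorphism $E\to q_*E'$ splits. By Shapiro's lemma, $\ev_{q_*E'}$ is the map $\ev_{E'}$ for the morphism $X\times_YY'\to Y'$. This gives the reduction.

For the rest of the section we thus have $p\colon Y\to B$ and an exact sequence
\[
1\to N\to\Gamma\to\Pi\to1,\qquad\Pi=\pi_1(B),
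\]
with $N$ finitely generated and nilpotent. If $\Pi\ne1$, we use the notation of Section~\ref{sec:inj}.

\begin{lemma}\label{lem:H1N}
$H^1(N,E)=0$ for every injective variation $E$.
\end{lemma}

\begin{proof}
If $\Pi=1$, this is Lemma~\ref{lem:inj}(3), so assume that $\Pi\neq1$. Let $V\in\cV(Y,\Gamma)$ and $i\in\{0,1\}$. Since $\pi_1(Y_b)\to N$ is onto, the $\Pi$-module $H^i(N,V)$ embeds in $R^ip_*V$ over a dense open subset of $B$. By (V2), the modules $E^N$ and $H^1(N,E)$ are of Hodge origin.

By Lemma~\ref{lem:inj}(2), $E^N$ is a summand of $(E\otimes p^*E_B)^N=E^N\otimes E_B$, so it is acyclic. The outer terms of the exact sequence
\[
H^1(\Gamma,E)\to H^1(N,E)^\Pi\to H^2(\Pi,E^N)
\]
therefore vanish, and $H^1(N,E)^\Pi=0$. Applying this to the injective variation $p^*P^*\otimes E$ gives $\Hom_\Pi(P,H^1(N,E))=0$ for all $P\in\cV(B)$. A nonzero local system of Hodge origin has a simple subsystem, which is a summand of such a $P$. Hence $H^1(N,E)=0$.
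\end{proof}

\begin{proposition}\label{prop:Ninj}
Every injective variation $E$ is an injective module over $R=\Q[N]$.
\end{proposition}

\begin{proof}
The ring $R$ is Noetherian, and each two-sided ideal $J\subset R$ is polycentral. Hence $J$ has the Artin--Rees property: for every left ideal $\fa$ there is an $n$ with $\fa\cap J^n\subset J\fa$ \cite[Chapter 11]{Passman}.

We check Baer's criterion. Let $\phi\colon\fa\to E$ be $R$-linear. Its image lies in a finite dimensional subvariation $V$. Let $J$ be the annihilator of $V$ in $R$, and choose $n$ as above. Then $\phi$ factors through the submodule $\fa/(\fa\cap J^n)$ of $R/J^n$. The latter module has finite length, and its composition factors are simple $R/J$-modules. To extend $\phi$ to it, we need only show that $\Ext^1_R(S,E)=0$ for each simple $R/J$-module $S$.

As $V$ is faithful over the finite dimensional algebra $R/J$, the module $S$ is a composition factor of $P=\Gr^WV$. By (V3) and Clifford's theorem, $P$ is a semisimple $N$-module. So $\Ext^1_R(S,E)$ is a summand of $H^1(N,P^*\otimes E)$, which vanishes by Lemma~\ref{lem:H1N}.
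\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ev}]
By Proposition~\ref{prop:Ninj}, evaluation is an isomorphism of $\Pi$-modules
\[
H^j(X^f/N,E)\cong\Hom_N(M_j,E).
\]
If $\Pi=1$ we are done. Otherwise it suffices to show that these modules are acyclic for all $j$. The Cartan--Leray spectral sequence of $X^f/N\to X$ then gives $H^j(X,E)=\Hom_N(M_j,E)^\Pi$, as required.

Put $g=pf$, so that $X^f/N=X\times_B\wt B$, and let $\cF^q=R^qg_*f^*E$. The map $g$ is a topological fiber bundle over a dense open subset $B^\circ$ \cite{Verdier}. Its fibers, and the preimages of small discs in $B$, have finite homotopy type. So $\cF^q|_{B^\circ}$ is the filtered colimit of the local systems $R^qg_*f^*V$ with $V\subset E$ finite dimensional, and it is of Hodge origin by (V2). For the same reason,
\[
R^qg_*f^*(E\otimes p^*E_B)=\cF^q\otimes E_B.
\]
By Lemma~\ref{lem:inj}(2), $\cF^q$ is a summand of $\cF^q\otimes E_B$. Proposition~\ref{prop:sheaf} shows that the modules $H^i(\wt B,\cF^q)$ are acyclic and vanish for $i\ge2$. The Leray spectral sequence of $X^f/N\to\wt B$ thus reduces to exact sequences
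\[
0\to H^1(\wt B,\cF^{j-1})\to H^j(X^f/N,E)\to H^0(\wt B,\cF^j)\to0
\]
whose outer terms are acyclic.
\end{proof}

\section{Mixed Hodge structures}\label{sec:MHS}

In Propositions~\ref{prop:MHS} and~\ref{prop:funct}, all covers are nilfibered and satisfy (H). We work with the spaces $\Hom_\Gamma(M_j,V)=A_j(f,V^*)^*$, which are finite dimensional by Lemma~\ref{lem:fg}.

\subsection{The MHS with coefficients in a variation}

\begin{proposition}\label{prop:MHS}
There is a unique family of MHSs on the spaces $\Hom_\Gamma(M_j,V)$, $V\in\cV(Y,\Gamma)$, which is functorial in $V$ and makes each $\ev_V$ a morphism. These MHSs are graded-polarizable and compatible with tensoring $V$ by a constant MHS. If $X$ is smooth and $V$ has weights $\ge w$, their weights are $\ge w+j$.
\end{proposition}

\begin{proof}
Choose an exact sequence $0\to V\to E^0\to E^1$ with $E^0,E^1$ injective variations. By Theorem~\ref{thm:ev},
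\begin{equation}\label{eq:def}
\Hom_\Gamma(M_j,V)=\ker\bigl(H^j(X,E^0)\to H^j(X,E^1)\bigr).
\end{equation}
The right side is a finite dimensional ind-object of graded-polarizable MHSs, so it is such a MHS. A morphism $V\to V'$ extends to the chosen injectives, so it induces a morphism of MHSs. Taking the identity of $V$ shows independence of the choices. The map $\ev_V$ is induced by $V\to E^0$, so it is a morphism. Compatibility with constant factors follows from Lemma~\ref{lem:inj}(1).

For uniqueness, take any family as in the statement. Since $M_j$ is finitely generated, $\Hom_\Gamma(M_j,E^0)$ is the union of the spaces $\Hom_\Gamma(M_j,V')$ with $V'\subset E^0$ finite dimensional. It becomes an ind-MHS, with $\Hom_\Gamma(M_j,V)$ as a subobject. The map $\ev_{E^0}$ is a bijective morphism, hence an isomorphism. So the given structure is \eqref{eq:def}.

If $V$ has weights $\ge w$, it injects into $\ov E=E^0/W_{w-1}E^0$. The morphism $\Hom_\Gamma(M_j,V)\to H^j(X,\ov E)$ given by \eqref{eq:def} is then injective, because its composition with $\ev_{\ov E}$ is. The bound on weights follows from (V1).
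\end{proof}

\subsection{Functoriality}

\begin{proposition}\label{prop:funct}
Let $f_2g=\rho f_1$ as in Theorem~\ref{thm:main}(4), where $\rho$ lifts to a pointed map $\wt Y_1\to\wt Y_2$. For $V\in\cV(Y_2,\Gamma_2)$, the induced map $A_j(f_1,\rho^*V)\to A_j(f_2,V)$ is a morphism of MHSs.
\end{proposition}

\begin{proof}
Choose embeddings $V^*\subset E_2$ and $\rho^*E_2\subset E_1$ into injective variations on $Y_2$ and $Y_1$. Evaluation is natural. So, under \eqref{eq:def}, the dual of our map is the restriction of the morphism
\[
H^j(X_2,E_2)\to H^j(X_1,\rho^*E_2)\to H^j(X_1,E_1).\qedhere
\]
\end{proof}

\subsection{The MHS on quotients of Alexander modules}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:criterion}]
For $f=\mathrm{id}_Y$ and $j=1$, the kernel of $\ev_V$ is $H^1(\Gamma,V)$. So (E) implies (H). The converse and the uniqueness are Proposition~\ref{prop:MHS}.

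Now assume (H). By Lemma~\ref{lem:fg}, $Q_j(f,H,m)$ is a finitely generated module over $\Z[H]/\fm_H^m$, and hence over $\Z$. We give it the MHS defined by \eqref{eq:QA}. The variation $T_{H,m}$ has weights $\le0$, so Proposition~\ref{prop:MHS} gives (1).

The remaining parts use Lemma~\ref{lem:rigid}. The augmentation $T_{H,m}\to\Q$ is a morphism, and $\pi_*$ is the composition $A_j(f,T_{H,m})\to A_j(f,\Q)\to H_j(X,\Q)$. This gives (2). Right multiplication by $h\in H$ on $T_{H,m}$ induces the action of $h^{-1}$ on \eqref{eq:QA}. Since the antipode is a morphism, (3) follows. Finally, $1\mapsto1$ defines a morphism $T_{H_1,m_1}\to\rho^*T_{H_2,m_2}$, and (4) follows from Proposition~\ref{prop:funct}.
\end{proof}

\section{The \texorpdfstring{$\Q$}{Q}-MHS in the semiabelian case}\label{sec:compare}

Let $Y=G$ be semiabelian, with universal cover $\exp\colon TG\to G$ pointed at $0$. Let $X$ be smooth and connected of dimension $d$. Write $T_m=T_{\Gamma,m}$ and $V=T_m^*$. The fiber of $V$ at $x$ is the space of polynomial functions of degree less than $m$ on the lattice coset $\exp^{-1}(x)$.

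We recall the construction of \cite[\S\S4--6]{EH}. Let $\Phi$ be the linear map which represents each class in $H^1(G,\C)$ by an invariant form, sending $F^1$ to holomorphic forms and $W_1$ to forms pulled back from the abelian quotient of $G$. Let $\iota\colon X\hookrightarrow\ov X$ be a smooth compactification with simple normal crossings boundary $D$, compatible with $f$. Each $f^*\Phi(\xi)$ is the sum of a holomorphic logarithmic form and an antiholomorphic form on $\ov X$. Put $R_{-m}=\bigoplus_{k<m}\Sym^kH^1(G,\C)$. The complex part of the \emph{thickened complex} is
\[
\bigl(R_{-m}\otimes\mathcal A^\bullet_{\ov X}(\log D),\nabla\bigr),\qquad
\nabla(\xi_1\cdots\xi_k)=\sum_i\xi_1\cdots\widehat{\xi_i}\cdots\xi_k\otimes f^*\Phi(\xi_i),
\]
with the tensor filtrations $F$ and $W$. Here $\mathcal A^\bullet_{\ov X}(\log D)$ is Navarro Aznar's logarithmic Dolbeault complex \cite{NA}. (Its weight filtration is truncated in \cite{EH}, which changes it only by a filtered quasi-isomorphism.) The thickened complex computes $H^*(X,V\otimes\C)$ through the identification
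\begin{equation}\label{eq:frame}
\xi_1\cdots\xi_k\longmapsto\Bigl(z\mapsto\prod_i\int_0^z\Phi(\xi_i)\Bigr).
\end{equation}
In the notation of \cite{EH}, the map from the local system to the complex is $e^{\Psi(\varepsilon)}\circ e^{-\Phi_\R^\vee}$. Since $\Psi$ is the primitive of $\Phi_\R-\Phi$ vanishing at the origin, this equals $e^{-\Phi^\vee}$, which is the inverse of \eqref{eq:frame}.

\begin{lemma}\label{lem:HZ}
The map \eqref{eq:frame} identifies the filtrations of $R_{-m}$ with those of each fiber of $V$.
\end{lemma}

\begin{proof}
The fiber of $T_2^*$ is an extension of $H^1(G)$ by the constants. The function $\int_0^z\Phi(\xi)$ lies in $W_k$ if $\xi$ does. It lies in $F^1$ if $\xi$ does, being then the integral of a holomorphic logarithmic form. Multiplication $(T_2^*)^{\otimes(m-1)}\to T_m^*$ is a morphism, by Lemma~\ref{lem:rigid} applied to its dual. So the bijection \eqref{eq:frame} preserves $F$ and $W$. Both sides are iterated extensions of the MHSs $\Sym^kH^1(G)$, $k<m$, so corresponding steps of the filtrations have equal dimensions.
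\end{proof}

In particular, taking the fiber at the origin shows that $\log\colon H_1(G,\Q)\to\Q[\Gamma]/\fm_\Gamma^m$ is a morphism of MHSs. So Theorem~\ref{thm:main}(3) includes the statement of \cite{EH} about logarithms of deck transformations.

\begin{proposition}\label{prop:compare}
The real MHS on $H^j(X,V\otimes\R)$ defined by the thickened complex is that of \textup{(V1)}.
\end{proposition}

\begin{proof}
The $(0,1)$-part of $\nabla$ has no poles and preserves $F$ and $W$. It defines a holomorphic bundle $\ov V$ on $\ov X$ with two filtrations by subbundles. On $\ov V$, the connection $\nabla$ is logarithmic with nilpotent residues. By Lemma~\ref{lem:HZ}, $\ov V$ is the canonical extension of $f^*V$, with its filtrations. Give $\cK=\Omega^\bullet_{\ov X}(\log D)\otimes\ov V$ the tensor filtrations. Its inclusion into the thickened complex is a filtered quasi-isomorphism for $F$ and for $W$. Indeed, the filtration by polynomial degree is locally split compatibly with both, and on its graded pieces the claim is \cite[Th\'eor\`eme 8.8]{NA} tensored with $\Sym^kH^1(G)$.

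Let $\cM$ be the mixed Hodge module $\iota_*f^*V[d]$. Its underlying left $\mathcal D$-module is $\ov V(*D)$. The inclusion of $\cK$ into the de Rham complex $\DR(\cM)$, placed in degrees $0,\dots,d$, is a quasi-isomorphism preserving $F$ \cite[Proposition 3.11]{Saito}. We claim that
\begin{equation}\label{eq:W}
W_k\cK\subset\DR(W_{d+k}\cM).
\end{equation}
The two sides induce the step $W_{j+k}$ of the two weight filtrations on $H^j$. So the claim makes the identity of $H^j(X,V\otimes\R)$ a morphism between the two MHSs, and hence an isomorphism.

Let $\cM_a\subset\cM$ be the image of $\iota_!f^*W_aV[d]\to\iota_*f^*W_aV[d]$. It has weights $\le d+a$. We show that it contains $W_a\ov V$. Take local coordinates with $D=\{z_1\cdots z_r=0\}$. The bundle $W_a\ov V$ has a frame of sections $v$ on which all the operators $z_i\partial_i$, $i\le r$, are nilpotent. The cokernel of the above map is supported on $D$, so the class of $v$ in it is killed by some $(z_1\cdots z_r)^n$. Applying $(\partial_1\cdots\partial_r)^n$ shows that it is killed by $\prod_{i\le r}\prod_{l=1}^n(z_i\partial_i+l)$. By nilpotence, the class is zero.

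Since $\Gr^WV$ is constant, every simple constituent of $\cM$ is a constant Hodge module on a closed stratum $Z$ of $(\ov X,D)$. Localization along a component $D_i$ is exact. It either kills such a constituent, or adds a constant module on $Z\cap D_i$ whose weight is larger by one. So, for any set $I$ of components, $\cM_a(*\bigcup_{i\in I}D_i)$ has weights $\le d+a+|I|$. Writing $z_I=\prod_{i\in I}z_i$, we get
\[
z_I^{-1}W_a\ov V\subset W_{d+a+|I|}\cM.
\]
This proves \eqref{eq:W}, because $W_k\cK$ is generated over $\Omega^\bullet_{\ov X}$ by the sheaves $\bigl(\bigwedge_{i\in I}dz_i/z_i\bigr)\otimes W_a\ov V$ with $a+|I|\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We use real coefficients. Suppose first that $H=\Gamma$. By \cite[\S2.3]{EH}, the natural maps $M_j/\fm_\Gamma^nM_j\to H_j(X,T_n)$ induce a bijection
\[
\varprojlim_n M_j/\fm_\Gamma^nM_j\to\varprojlim_nH_j(X,T_n).
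\]
The MHS of \cite[\S6.3]{EH} on $M_j/\fm_\Gamma^mM_j$ is the quotient of the pro-MHS on the right side defined by the thickened complexes. Give the terms on the left our MHSs. By Propositions~\ref{prop:MHS} and~\ref{prop:compare}, the bijection is a morphism of pro-MHSs, hence an isomorphism. So the two structures on $M_j/\fm_\Gamma^mM_j$ agree.

For general $H$, the MHS of \cite[\S8]{EH} is defined by applying the previous case to the base change of $f$ along $TG/H\to G$. By Theorem~\ref{thm:main}(4), this base change does not alter our MHS.
\end{proof}

\section{Counterexamples from line arrangement complements}\label{sec:counter}

Put $C=\C\setminus\{0,1\}$, so that $Y_0$ is the complement in $C^2$ of the lines $x_2=x_1$ and $x_2=1-x_1$. Let $Y\to Y_0$ be dominant. Choose a locally closed surface $Y^\circ\subset Y$ and a curve $Z\subset C^2$ containing the two lines, such that $Y^\circ\to C^2\setminus Z$ is finite \'etale.

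Let $\lambda\colon\bH\to C$ be the modular lambda function. It is a universal cover, with deck group the principal congruence subgroup $\Gamma(2)$ modulo $\pm1$, and $\lambda(-1/\tau)=1-\lambda(\tau)$. Let $\wt Z$ and $\Omega$ be the preimages of $Z$ and $Y_0$ in $\bH^2$. For an automorphism $g$ of $\bH$, let $L_g\subset\bH^2$ be its graph. Let $r_\theta$ be the rotation about $i\in\bH$ through the angle $\theta$. In disc coordinates $(u,v)$ centered at $o=(i,i)$, we have $L_{r_\theta}=\{v=e^{i\theta}u\}$. The graphs $L_{r_0}$ and $L_{r_\pi}$ lie above the two lines. Consequently
\[
S=\bigcup_{0\le\theta\le\pi}L_{r_\theta}
\]
meets $\Omega$ in a smooth real hypersurface without boundary. It is closed in $\Omega$ and cooriented by $|v|-|u|$.

\begin{lemma}\label{lem:local}
There are an element $g\in SL_2(\Q)$ and a closed disc $D\subset L=L_g$ with the following properties.
\begin{enumerate}
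\item The elements $g^{-1}r_\theta$, $0\le\theta\le\pi$, are nontrivial rotations. The graph $L$ meets $S$ transversally in an arc $I$ interior to $D$, with endpoints $p_0\in L_{r_0}$ and $p_\pi\in L_{r_\pi}$.
\item The boundary loop $\delta$ of $D$ avoids $\wt Z$. There is a loop $\alpha$ in $D\setminus\wt Z$, with winding number $1$ about $p_0$ and $0$ about $p_\pi$, such that the commutator $[\delta,\alpha]$ is null-homotopic in $\bH^2\setminus\wt Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta_0\in(\pi,2\pi)$ so that $L_{r_{\theta_0}}$ is not tangent to a branch of $\wt Z$ at $o$. Put $w=v-e^{i\theta_0}u$, and call $\mu=u/w$ the slope. The tangent lines of $\wt Z$ at $o$ have finite slopes. Remove from $\mathbb P^1$ small open discs with disjoint closures around these slopes, and call the result $P$. Let $\Delta=\{|\mu|\le R\}$ contain in its interior the closures of these discs and the slopes of all $L_{r_\theta}$ with $0\le\theta\le\pi$. For small $\eta>0$, the cone
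\[
\Theta=\{0<|(u,w)|<\eta,\ \mu\in P\}
\]
misses $\wt Z$. It is an oriented bundle of punctured discs over $P$, so the fiber class is central in $\pi_1(\Theta)$.

Choose $g\in SL_2(\Q)$ close to $r_{\theta_0}$ with $gi\ne i$. Near $o$, the graph $L$ has an equation $w=h(u)$, where $\epsilon=h(0)\ne0$ and $h,h'$ are as small as we like. On the disc $|u|\le2R|\epsilon|$, the function $h(u)/\epsilon$ is uniformly close to $1$. By Rouch\'e's theorem, $\mu=u/h(u)$ maps a closed disc $D\subset L$, lying within distance $\eta$ of $o$, biholomorphically onto $\Delta$.

Each $g^{-1}r_\theta$ with $0\le\theta\le\pi$ is close to $r_{\theta-\theta_0}$, so it is a nontrivial rotation. Hence $L$ meets $L_{r_\theta}$ transversally in exactly one point, which is the point of $D$ with the same slope as $L_{r_\theta}$. This proves (1).

The loop $\delta$ lies in $\Theta$ above the disc $\{|\mu|\ge R\}\subset P$, over which $u$ is a fiber coordinate. As $u$ winds once along $\delta$, this loop represents the fiber class. Let $\alpha$ be a loop in $D\cap\Theta$, based on $\delta$, which encircles only the small disc around the slope of $L_{r_0}$. Then $[\delta,\alpha]=1$ in $\pi_1(\Theta)$, which proves (2).
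\end{proof}

For sufficiently divisible $n\ge3$, each $\gamma$ in the principal congruence subgroup $\Gamma(n)$ gives a deck transformation $\hat\gamma=(\gamma,g\gamma g^{-1})$ of $\bH^2\to C^2$. It preserves $L$ and $\Omega$.

\begin{lemma}\label{lem:disjoint}
For sufficiently divisible $n$, the sets $\hat\gamma S$, $\gamma\in\Gamma(n)$, are pairwise disjoint and form a locally finite family. The same holds for the discs $\hat\gamma D$.
\end{lemma}

\begin{proof}
Apply $g^{-1}$ to the second factor of $\bH^2$. Then $\hat\gamma S$ becomes the union of the graphs of the elements $\gamma k\gamma^{-1}$, where $k$ ranges over the compact set $\{g^{-1}r_\theta\mid 0\le\theta\le\pi\}$ of nontrivial rotations. As $\gamma\to\infty$, the centers of these conjugates tend to infinity uniformly in $k$, while their angles stay away from $2\pi\Z$. So their graphs leave every compact set, which gives local finiteness.

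The graphs of $\gamma k\gamma^{-1}$ and $k'$ meet only if $k'^{-1}\gamma k\gamma^{-1}$ has a fixed point in $\bH$. The product of rotations through angles $2a$ and $2b$, about points at distance $t$, has trace of absolute value
\[
2\,\lvert\cos a\cos b-\sin a\sin b\cosh t\rvert .
\]
This exceeds $2$ for large $t$. So $\hat\gamma S$ meets $S$ for only finitely many $\gamma$, and we can exclude the nontrivial ones by replacing $n$ with a multiple. The claim for $D$ follows in the same way from its compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix such an $n$. The modular curve $X_1=L/\Gamma(n)$ maps algebraically to $C^2$, since both coordinates are finite covers of $C$. The disc $D$ embeds in $X_1$. Define a character $\pi_1(X_1\setminus\{p_0,p_\pi\})\to\{\pm1\}$ as the parity of the number of crossings with $I$, multiplied by a nontrivial character of the free group $\pi_1(X_1)$. It determines a double cover $X_2\to X_1$ branched at $p_0$ and $p_\pi$, and connected above $X_1\setminus I$. Let $\ov X_2$ be the smooth compactification of $X_2$.

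The preimage of $D$ in $X_2$ is an annulus whose core $c$ is the preimage of $I$. The curve $c$ does not separate $\ov X_2$, so $[c]\neq0$ in $H_1(\ov X_2,\R)$. The two lifts of $\delta$ together bound the annulus, so their classes are $[c]$ and $-[c]$.

Let $X$ be a connected component of $X_2\times_{C^2}Y^\circ$, and let $f\colon X\to Y$ be the projection. Then $X$ is a smooth affine curve, finite \'etale over the part of $X_2$ above $C^2\setminus Z$. The image of $H_1(X^f,\R)\to H_1(X,\R)$ is spanned by the loops in $X$ which are null-homotopic in $Y$. Let $T$ be its image in $H_1(\ov X_2,\R)$. We show that $T=\R[c]$. This proves the theorem, because a real Hodge structure of weight $-1$ has even dimension.

The loop $[\delta,\alpha]$ lifts to a closed loop in $X_2$. As $\alpha$ exchanges the sheets, the class of this lift is $\pm2[c]$. By Lemma~\ref{lem:local} it is null-homotopic in $C^2\setminus Z$. It therefore lifts to a closed loop in $X$ which is null-homotopic in $Y^\circ$. So $[c]\in T$.

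Conversely, let $\ell$ be a loop in $X$ which is null-homotopic in $Y$. It is null-homotopic in $Y_0$, so its image in $X_1$ lifts to a closed loop $\wt\ell$ in $L\cap\Omega$ which is null-homotopic in $\Omega$. By Lemma~\ref{lem:disjoint}, recording the signed crossings of a loop with the hypersurfaces $\hat\gamma S\cap\Omega$ defines a homomorphism from $\pi_1(\Omega)$ to the free group on symbols $t_\gamma$, $\gamma\in\Gamma(n)$. Hence the word of crossings of $\wt\ell$ with the arcs $\hat\gamma I$ is trivial.

The fundamental group of $L\setminus\bigcup_\gamma\hat\gamma\{p_0,p_\pi\}$ is free on meridians $a_\gamma,b_\gamma$, chosen so that $a_\gamma b_\gamma$ is freely homotopic to $\hat\gamma\delta$. Their crossing words are $t_\gamma$ and $t_\gamma^{-1}$, in some order. So $\wt\ell$ lies in the normal closure of the elements $a_\gamma b_\gamma$. Thus the image of $\ell$ in $X_1\setminus\{p_0,p_\pi\}$ is a product of conjugates of $\delta^{\pm1}$. Each of these lifts to a loop in $X_2$ with class $\pm[c]$, and so $T\subset\R[c]$.
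\end{proof}

Our last example shows that finite dimensionality can already fail for a product of two curves. It is a variant of the constructions in \cite{Stallings,DPS}.

\begin{example}\label{ex:product}
Let $Y=C^2$, and let $f\colon X\to Y$ be the inclusion of a general fiber of $x_1x_2\colon Y\to\C^*$. All the fibers are smooth and connected. By \cite[Lemma 1.5]{Nori}, the image of $\pi_1(X)$ in $\Gamma=\pi_1(Y)$ is $\Gamma_0=\ker(\Gamma\to\Z)$. Since $\pi_1(X)$ is free, the five-term exact sequence gives an injection
\[
H_2(\Gamma_0,\Q)\hookrightarrow H_1(\ker f_*,\Q)_{\Gamma_0}=Q_1(f,\Gamma,1)\otimes\Q.
\]
The space $Y$ is homotopy equivalent to a finite aspherical $2$-complex of Euler characteristic $1$. The second homology $H_2(\Gamma_0,\Q)$ of its infinite cyclic cover therefore has positive rank over $\Q[t^{\pm1}]$. So $Q_1(f,\Gamma,1)\otimes\Q$ is infinite dimensional.
\end{example}

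\end{document}
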